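\documentclass{article}

\usepackage{microtype}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\kk}{\mathds{k}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
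\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Bimod}{\mathbf{Bimod}}

\title{A Short Proof of Morita Connectedness for\\ Compact Semisimple Tensor 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D\'ecoppet and Sanford proved that, over any field of characteristic zero, each compact semisimple tensor 2-category has a connected one in its Morita equivalence class. We give a short proof of their theorem. The main step is to maximize a single integer, the multiplicity of the monoidal unit in the image of a generator under a central functor. A dimension count then produces invertible bimodules in every connected component. The argument does not assume the algebraically closed case, and it uses neither Deligne's theorem nor the theory of centralizers, Witt equivalence, or graded extensions.
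\end{abstract}

\section*{Introduction}

Let $\kk$ be any field of characteristic zero. Fusion 2-categories were defined over algebraically closed fields by Douglas and Reutter \cite{DR}, and compact semisimple tensor 2-categories \cite{D5} are their counterparts over $\kk$. In such a 2-category, inequivalent simple objects can be joined by a non-zero 1-morphism, and this sorts the simple objects into finitely many connected components. When there is only one component, the 2-category consists of the module 1-categories over a braided fusion 1-category. It is therefore useful to know that this situation can always be reached by a Morita equivalence.

Over an algebraically closed field, this was proven by D\'ecoppet \cite{D9}, and the result underlies the classification of fusion 2-categories \cite{DHJ}. That proof draws on the existence of minimal non-degenerate extensions \cite{JFR} and on the structure of strongly fusion 2-categories \cite{JFY}.

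The general case is due to D\'ecoppet and Sanford \cite{DS}, whose proof is the only one that we know of. They first shrink the symmetric center of the endomorphisms of the unit by means of Deligne's theorem \cite{De}. They then move to a completely anisotropic representative of a Witt class, which requires extending the theory of centralizers and of Witt equivalence to $\kk$. Next, they enlarge the field of scalars, and find invertible objects by combining a Galois grading, the theory of graded extensions, and results on the algebraically closed case. Finally, they prove a finiteness theorem for Picard groups, and assemble finitely many invertible objects into an algebra.

\subsection*{Results}

We give a new proof of the main theorem of \cite{DS}, in full generality.

\begin{maintheorem}[D\'ecoppet--Sanford]\label{thm:A}
For any compact semisimple tensor 2-category $\fC$ over $\kk$, there is a connected compact semisimple tensor 2-category that is Morita equivalent to $\fC$.
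\end{maintheorem}

Let $\cB$ be the braided fusion 1-category of endomorphisms of the unit of $\fC$, and let $P$ be the direct sum of its simple objects. For a central functor $F:\cB\to\cA$ to a fusion 1-category, let $\mu(\cA)$ be the multiplicity of $\one$ in $F(P)$. This integer is bounded independently of $\cA$. We call $\cA$ \emph{maximal} if $F$ is dominant and $\mu(\cA)$ is as large as possible. The following statement replaces every step of \cite{DS} that precedes the use of Picard groups.

\begin{maintheorem}\label{thm:B}
Let $\cA$ be a maximal $\cB$-central fusion 1-category. After a suitable finite extension of its field of scalars, $\cA$ defines a separable algebra $A$ in $\fC$ such that each connected component of $\Bimod_{\fC}(A)$ contains an invertible object.
\end{maintheorem}

\noindent The point is that $\End_{\fC}(Y)$ is itself a $\cB$-central fusion 1-category for every simple $A$-$A$-bimodule $Y$, so that it competes with $\cA$ for the maximum. If the two have the same field of scalars, this forces $\cA\to\End_{\fC}(Y)$ to be fully faithful, and duality then shows that $Y$ is invertible. We never need to identify the endomorphisms of the unit of $\Bimod_{\fC}(A)$, or to distinguish between a bosonic and a fermionic case.

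The second ingredient is the finiteness theorem of \cite[Section 2.4]{DS}. Recall that a group is \emph{indfinite}, or locally finite, if its finitely generated subgroups are finite.

\begin{maintheorem}[D\'ecoppet--Sanford]\label{thm:C}
Braided fusion 1-categories over $\kk$ have indfinite Picard groups.
\end{maintheorem}

\noindent The original proof treats symmetric fusion 1-categories first, using Deligne's theorem and known computations for groups and super-groups, and then passes through braided Picard groups and braided autoequivalences. We use one direct Galois descent argument instead. Theorem \ref{thm:A} follows from Theorems \ref{thm:B} and \ref{thm:C} by forming a group algebra.

Several of the ideas below have earlier sources. Maximality is an elementary substitute for the completely anisotropic categories of \cite[Lemma 5.12 and Theorem 5.13]{DMNO}, which \cite{DS} also uses. Our invertibility criterion adapts the argument of Johnson-Freyd and Yu \cite{JFY}. The extension of scalars is the inflation of \cite{SS} and \cite[Section 4.2]{DS}. Galois descent for tensor categories goes back to \cite{EG}, and the two obstructions in our proof of Theorem \ref{thm:C} appear in \cite{DS} for symmetric fusion 1-categories. The final group algebra construction is that of \cite[Section 4.2]{D9} and \cite[Section 4.3]{DS}. It rests on trivializing a cocycle by a finite group extension, as in \cite{WWW,Tac}.

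No result of \cite{D9} or \cite{DS} is used in the proofs. Beyond the foundations recalled in Section \ref{sec:prelim} and textbook algebra, we quote two facts: Picard groups are finite over an algebraically closed field, and free profinite groups have no cohomology in degrees three and higher.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compact Semisimple Tensor 2-Categories}

Our terminology is that of \cite{DS}. Categories and functors are $\kk$-linear unless stated otherwise. A fusion 1-category $\cA$ is a finite semisimple rigid monoidal 1-category whose unit $\one$ is simple. The algebra $\Omega\cA:=\End_{\cA}(\one)$ is a finite field extension of $\kk$.

A compact semisimple 2-category \cite{D5} is a Cauchy complete 2-category with finite semisimple $\Hom$-categories, adjoints for 1-morphisms, and finitely many connected components. Here an object $Y$ is simple if $\Id_Y$ is simple, and two simple objects lie in the same component if there is a non-zero 1-morphism between them. Every object $Y$ is a finite direct sum of simple objects. The commutative algebra
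$$\KK_Y:=\End(\Id_Y)$$
is the product of the fields $\KK_{Y_i}$, where $Y_i$ runs over the simple summands of $Y$. We write $f^*$ for the right adjoint of a 1-morphism $f$.

A compact semisimple tensor 2-category $\fC$ has, in addition, a rigid monoidal structure $\Box$ with simple unit $I$. We suppress its associators and unitors, and write $\Omega\fC$ for the braided fusion 1-category $\End_{\fC}(I)$.

\begin{Lemma}\label{lem:retract}
Let $f:X\to Y$ be a non-zero 1-morphism with $Y$ simple. The counit $f\circ f^*\Rightarrow\Id_Y$ has a section. Moreover, for any object $Z$, precomposition with $f\Box Z$ or with $Z\Box f$ is faithful and reflects isomorphisms.
\end{Lemma}
\begin{proof}
The counit is non-zero by a triangle identity, and its target is a simple object of a semisimple 1-category, so it splits. Hence any 2-morphism $\theta$ between 1-morphisms out of $Y\Box Z$ is a retract of $\theta\circ(f\Box Z)\circ(f^*\Box Z)$. The case of $Z\Box f$ is symmetric.
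\end{proof}

Let $Y^\sharp$ be the dual of $Y$ whose coevaluation has the form $c_Y:I\to Y\Box Y^\sharp$. Duality provides equivalences
\begin{equation}\label{eq:duality}
\Hom(U\Box Y,W)\simeq\Hom(U,W\Box Y^\sharp),\qquad g\mapsto(g\Box Y^\sharp)\circ(U\Box c_Y).
\end{equation}
It also identifies both $\End(Y)$ and $\End(Y^\sharp)$ with $\Hom(I,Y\Box Y^\sharp)$, sending the identities to $c_Y$. In particular, $\KK_{Y^\sharp}\cong\KK_Y$ as $\kk$-algebras. Finally, each object $Y$ gives a tensor functor
$$L_Y:\Omega\fC\to\End_{\fC}(Y),\qquad b\mapsto b\Box Y.$$

\subsection{Separable Algebras, Bimodules, and Morita Equivalence}

Let $A$ be an algebra in $\fC$ with multiplication $m$ and unit $u$. It is \emph{rigid} if $m$ has a right adjoint $m^*$ as a 1-morphism of $A$-$A$-bimodules. It is \emph{separable} if, furthermore, the counit $m\circ m^*\Rightarrow\Id_A$ has a section as a 2-morphism of bimodules. The universal properties of free modules and free bimodules give equivalences
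\begin{align}
\End_{A}(A)&\simeq\Hom_{\fC}(I,A), & f&\mapsto f\circ u,\label{eq:freemodule}\\
\Hom_{A\text{-}A}(A\Box X\Box A,Y)&\simeq\Hom_{\fC}(X,Y), & f&\mapsto f\circ(u\Box X\Box u),\label{eq:free}
\end{align}
where $\End_A$ refers to right $A$-modules and $\Hom_{A\text{-}A}$ to bimodules.

We use the following part of Morita theory. Its hypothesis of local separability in \cite{D8} is automatic in characteristic zero \cite[Corollary 2.6.8]{DSS}.

\begin{Theorem}[{\cite[Section 5]{D8}}]\label{thm:morita}
For a non-zero separable algebra $A$ in $\fC$, the 2-category $\Bimod_{\fC}(A)$ is compact semisimple and rigid monoidal, with product $\Box_A$ and unit $A$. Say that a compact semisimple tensor 2-category is Morita equivalent to $\fC$ if it is monoidally equivalent to some such $\Bimod_{\fC}(A)$. This is an equivalence relation.
\end{Theorem}

\noindent If $u$ is a simple 1-morphism, then the unit of $\Bimod_{\fC}(A)$ is simple. Indeed, by \eqref{eq:freemodule}, the algebra of bimodule endomorphisms of $\Id_A$ embeds in the division algebra $\End(u)$.

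\begin{Remark}
In \cite{DS}, Morita equivalence is phrased using rigid algebras. Separable algebras are rigid, so our Morita equivalences are Morita equivalences in that sense too. The converse implication, that rigid algebras are separable \cite{D9,D10}, is deduced from the algebraically closed case of Theorem \ref{thm:A}. We therefore avoid it, and check separability directly.
\end{Remark}

\begin{Lemma}\label{lem:simplealgebra}
Let $A$ be an algebra whose underlying object is simple. Any 2-morphism of $\fC$ between two 1-morphisms of left $A$-modules is a 2-morphism of left $A$-modules. The same holds for right modules, and hence for bimodules. In particular, if $A$ is rigid, then it is separable.
\end{Lemma}
\begin{proof}
Let $f,g:Y\to Y'$ be left module 1-morphisms, and $\theta:f\Rightarrow g$ a 2-morphism of $\fC$. Compatibility of $\theta$ with the actions is an equation between two 2-morphisms in $\Hom_{\fC}(A\Box Y,Y')$. After precomposition with $u\Box Y$, the unit axioms for $f$ and $g$ identify both sides with $\theta$. As $u\neq0$, this precomposition is faithful by Lemma \ref{lem:retract}, so the equation holds. Right modules are treated symmetrically. For the last claim, the counit $m\circ m^*\Rightarrow\Id_A$ has a section in $\fC$ by Lemma \ref{lem:retract}, and this section is automatically a 2-morphism of bimodules.
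\end{proof}

\subsection{Central Fusion 1-Categories}\label{sub:central}

Let $\cB$ be a braided fusion 1-category. A \emph{$\cB$-central} fusion 1-category is a fusion 1-category $\cA$ with a tensor functor $F:\cB\to\cA$ and a lift of $F$ to a braided tensor functor $\cB\to\mathcal{Z}(\cA)$. We say that $F$ is \emph{dominant} if every object of $\cA$ is a summand of some $F(b)$.

Now take $\cB=\Omega\fC$. We use two standard constructions. Firstly, if $Y$ is a simple object of $\fC$, then $\End_{\fC}(Y)$ is a $\cB$-central fusion 1-category via $L_Y$. The half-braidings are the interchangers $(b\Box Y)\circ f\cong f\circ(b\Box Y)$.

Secondly, $\Hom_{\fC}(I,-)$ is a monoidal equivalence from the connected component $\fC^0$ of $I$ to the 2-category $\Mod(\cB)$ of finite semisimple right $\cB$-module 1-categories \cite[Proposition 3.3.4]{D5}. A $\cB$-central fusion 1-category $\cA$ is a rigid algebra in $\Mod(\cB)$ \cite[Lemma 2.1.4]{D7}. It therefore determines a rigid algebra $A$ in $\fC$ such that
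$$\cA=\Hom_{\fC}(I,A),\qquad x\otimes y=m\circ(x\Box y),\qquad \one=u,\qquad F(b)=u\circ b.$$
If $F$ is dominant, then $\cA$ is indecomposable as a $\cB$-module 1-category, so the object $A$ is simple. In that case $A$ is separable by Lemma \ref{lem:simplealgebra}, and $\Bimod_{\fC}(A)$ is a compact semisimple tensor 2-category that is Morita equivalent to $\fC$.

\section{Two Finiteness Properties of Braided Fusion 1-Categories}

In this section, $\cB$ is any braided fusion 1-category over $\kk$.

\subsection{Maximal Central Fusion 1-Categories}

Let $P$ be the direct sum of one object from each isomorphism class of simple objects of $\cB$. For a $\cB$-central fusion 1-category $\cA$, let $\mu(\cA)$ be the multiplicity of $\one$ in $F(P)$. Equivalently,
$$\dim_{\kk}\Hom_{\cA}(F(P),\one)=\mu(\cA)\cdot\dim_{\kk}\Omega\cA.$$

\begin{Definition}
A $\cB$-central fusion 1-category $\cA$ is \emph{maximal} if $F$ is dominant and $\mu(\cA)\geq\mu(\cA')$ for every $\cB$-central fusion 1-category $\cA'$.
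\end{Definition}

\begin{Lemma}\label{lem:existence}
Maximal $\cB$-central fusion 1-categories exist. If $\cA$ is maximal, then it is linear over $\KK:=\Omega\cA$ as a monoidal 1-category. For any finite field extension $\LL/\KK$, the idempotent completion $\cA_{\LL}$ of $\LL\otimes_{\KK}\cA$ is again maximal, and $\Omega\cA_{\LL}=\LL$.
\end{Lemma}
\begin{proof}
Choose $N$ such that $P\otimes P$ is a summand of $P^{\oplus N}$. For any $\cA$, the object $F(P)\otimes F(P)$ contains at least $\mu(\cA)^2$ copies of $\one$, and at most $N\mu(\cA)$. Thus $\mu(\cA)\leq N$, so some $\cA$ attains the maximum. Replacing $\cA$ by the full subcategory on the summands of the objects $F(b)$ makes $F$ dominant and does not change $\mu$.

Let $\cA$ be maximal and $\lambda\in\KK$. For $x=F(b)$, naturality of the half-braiding gives $\lambda\otimes\mathrm{id}_x=\mathrm{id}_x\otimes\lambda$. This identity passes to summands, so it holds for all $x$, and the tensor product is $\KK$-bilinear. Hence $\cA_{\LL}$ is a fusion 1-category with $\Omega\cA_{\LL}=\LL$, and the half-braidings extend to it. The functor $\cB\to\cA_{\LL}$ is dominant. Finally, $\mu(\cA_{\LL})=\mu(\cA)$ because $\Hom_{\cA_{\LL}}(F(P),\one)=\LL\otimes_{\KK}\Hom_{\cA}(F(P),\one)$.
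\end{proof}

\begin{Lemma}\label{lem:count}
Let $(\cA,F)$ and $(\cA',F')$ be $\cB$-central fusion 1-categories, with $\cA$ maximal and $\Omega\cA\cong\Omega\cA'$ as $\kk$-algebras. Any tensor functor $T:\cA\to\cA'$ with $T\circ F\cong F'$ is fully faithful.
\end{Lemma}
\begin{proof}
Tensor functors between fusion 1-categories are faithful, so
$$T:\Hom_{\cA}(F(P),\one)\to\Hom_{\cA'}(F'(P),\one)$$
is injective. By maximality, the dimension of the target is at most that of the source. This map is therefore bijective. Each simple object of $\cA$ is a summand of $F(P)$, so $\Hom_{\cA}(x,\one)\to\Hom_{\cA'}(T(x),\one)$ is bijective for all $x$. The claim follows because $\Hom_{\cA}(x,y)\cong\Hom_{\cA}(y^*\otimes x,\one)$, compatibly with $T$.
\end{proof}

\subsection{Picard Groups}

The Picard group $\Pic(\cB)$ consists of the equivalence classes of invertible objects of $\Mod(\cB)$. Over an algebraically closed field of characteristic zero, it is finite \cite[Theorem 4.15]{ENO}. We will also use Schreier's lemma, which says that a subgroup of finite index in a finitely generated group is finitely generated. It implies that an extension of an indfinite group by an indfinite group is indfinite.

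\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $\KK:=\Omega\cB$. Because $\cB$ is braided, its tensor product is $\KK$-bilinear. Its module 1-categories and module functors are $\KK$-linear through the action of $\End_{\cB}(\one)$. Let a bar denote base change from $\KK$ to an algebraic closure $\overline{\KK}$, followed by idempotent completion. The group $\Gamma:=\mathrm{Gal}(\overline{\KK}/\KK)$ acts semilinearly on every base change, compatibly with tensor products and actions.

Base change commutes with $\boxtimes_{\cB}$, since the relative tensor product of the categories of modules over two algebras in $\cB$ is the category of modules over their tensor product. We thus have a homomorphism from $\Pic(\cB)$ to the finite group $\Pic(\overline{\cB})$. Let $R$ be its kernel, and let $J$ be the finite abelian group of isomorphism classes of invertible objects of $\overline{\cB}$. We construct a homomorphism
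$$\delta:R\to H^1(\Gamma;J)$$
whose kernel lies in the image of the homomorphism $\Br(\KK)\to\Pic(\cB)$ induced by $\mathbf{Vect}_{\KK}\subseteq\cB$. Here $\Gamma$ may be treated as an abstract group. This will suffice, as $H^1(\Gamma;J)$ and the Brauer group $\Br(\KK)$ are torsion abelian groups, and so are indfinite.

Let $\cM\in R$. Call an object $v$ of $\overline{\cM}$ a \emph{basis} if $b\mapsto v\otimes b$ is an equivalence $\overline{\cB}\to\overline{\cM}$. The isomorphism classes of bases form a $J$-torsor with a compatible action of $\Gamma$. We let $\delta(\cM)$ be the class of this torsor. It is represented by the cocycle $\gamma\mapsto j_\gamma$ defined by $\gamma(v)\cong v\otimes j_\gamma$. If $v$ and $w$ are bases for $\cM$ and $\cN$, then $v\boxtimes w$ is a basis for $\cM\boxtimes_{\cB}\cN$, and its cocycle is the product of those of $v$ and $w$. So $\delta$ is a homomorphism.

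Suppose that $\delta(\cM)$ is trivial, so that some basis $v$ satisfies $\gamma(v)\cong v$ for all $\gamma$. Pick a simple object $x$ of $\cM$ whose base change $\overline{x}$ contains the simple object $v$, and put $D:=\End_{\cM}(x)$. The projection onto the $v$-isotypic part of $\overline{x}$ is a non-zero idempotent of $\overline{\KK}\otimes_{\KK}D$ fixed by $\Gamma$. It therefore lies in the division algebra $D$, and equals $1$. Thus $\overline{x}\cong v^{\oplus n}$, and $D$ is central simple over $\KK$.

As $v$ is a basis, base change also shows that $\Hom_{\cM}(x\otimes b,x)=0$ for every simple $b\not\cong\one$. The internal endomorphism algebra of $x$ is consequently $D\otimes_{\KK}\one$. Since $\cM$ is invertible, it is indecomposable, so by Ostrik's theorem it is the category of modules over this algebra. Hence $\cM$ lies in the image of $\Br(\KK)$.
\end{proof}

\begin{Corollary}\label{cor:inv}
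The group $\Inv(\fD)$ of equivalence classes of invertible objects of a compact semisimple tensor 2-category $\fD$ is indfinite.
\end{Corollary}
\begin{proof}
This group acts on the finite set of connected components of $\fD$, and the stabilizer of $\fD^0$ is $\Pic(\Omega\fD)$. A finitely generated subgroup meets this stabilizer in a subgroup of finite index. That subgroup is finitely generated by Schreier's lemma, and hence finite by Theorem \ref{thm:C}.
\end{proof}

\section{Proof of Morita Connectedness}

We fix a compact semisimple tensor 2-category $\fC$ over $\kk$, and put $\cB:=\Omega\fC$. The first two steps prove Theorem \ref{thm:B}, and the third proves Theorem \ref{thm:A}.

\subsection{First Step:\ Recognizing Invertible Bimodules}

\begin{Lemma}\label{lem:criterion}
Let $Y$ be an object of a compact semisimple tensor 2-category. If $L_Y$ and $L_{Y^\sharp}$ are fully faithful, then $c_Y:I\to Y\Box Y^\sharp$ is an equivalence.
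\end{Lemma}
\begin{proof}
For any objects $U$, $V$, and $Z$, the equivalence \eqref{eq:duality} identifies the functor
$$-\Box Z:\Hom(U,V)\to\Hom(U\Box Z,V\Box Z)$$
with postcomposition by $V\Box c_Z$. The latter has a right adjoint, and the unit of this adjunction is obtained by whiskering $V\Box\eta_Z$, where $\eta_Z:\Id_I\Rightarrow c_Z^*\circ c_Z$ is the unit for $c_Z$. Taking $U=V=I$ shows that $\eta_Z$ is invertible if $L_Z$ is fully faithful. In that case, $-\Box Z$ is fully faithful on every $\Hom$-category, and so it preserves simple objects.

Applying this to $Y$ and then to $Y^\sharp$, we find that $I\Box Y\Box Y^\sharp$ is simple and that $\eta_Y$ is invertible. In particular, $c_Y\neq0$. By a triangle identity, the counit $c_Y\circ c_Y^*\Rightarrow\Id$ becomes invertible after precomposition with $c_Y$. It is therefore invertible by Lemma \ref{lem:retract}.
\end{proof}

Following \cite{DS}, an object $Y$ of a compact semisimple tensor 2-category is called \emph{hypernormal} if $\KK_Y\cong\KK_I$ as $\kk$-algebras. Such an object is simple, and its dual is hypernormal as well.

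\begin{Proposition}\label{prop:invertible}
Let $A$ be the algebra in $\fC$ determined by a maximal $\cB$-central fusion 1-category $\cA$, and let $\fD:=\Bimod_{\fC}(A)$. Then $\KK_A\cong\Omega\cA$, and every hypernormal object of $\fD$ is invertible.
\end{Proposition}
\begin{proof}
The object $A$ of $\fC$ is simple. By Lemma \ref{lem:simplealgebra}, the forgetful functors $\End_{\fD}(Y)\to\End_{\fC}(Y)$ are fully faithful, so $\KK_Y$ is the same in $\fD$ as in $\fC$. By the same lemma and \eqref{eq:freemodule}, the functor
$$S:\Omega\fD=\End_{A\text{-}A}(A)\to\End_A(A)\simeq\cA,\qquad f\mapsto f\circ u,$$
is fully faithful. This gives $\KK_A\cong\Omega\cA$.

Let $Y$ be a hypernormal object of $\fD$, with left action $\ell:A\Box Y\to Y$. Then $\End_{\fC}(Y)$ is a $\cB$-central fusion 1-category with $\Omega\End_{\fC}(Y)=\KK_Y\cong\Omega\cA$. The action defines a tensor functor
$$T:\cA\to\End_{\fC}(Y),\qquad x\mapsto\ell\circ(x\Box Y),$$
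and its unit constraint gives $T(F(b))=\ell\circ(u\Box Y)\circ(b\Box Y)\cong b\Box Y$. By Lemma \ref{lem:count}, $T$ is fully faithful.

Now consider $L^{\fD}_Y:\Omega\fD\to\End_{\fD}(Y)$, which sends $f$ to $f\Box_AY$. The action $\ell$ exhibits $Y$ as $A\Box_AY$, so $(f\Box_AY)\circ\ell\cong\ell\circ(f\Box Y)$, naturally in $f$. Precomposing with $u\Box Y$ gives a natural isomorphism $f\Box_AY\cong T(S(f))$ in $\End_{\fC}(Y)$. Since $S$, $T$, and the forgetful functor are fully faithful, so is $L_Y^{\fD}$.

The same argument applies to the duals $Y^\sharp$ and $Y^{\sharp\sharp}$ taken in $\fD$, as they are hypernormal. Lemma \ref{lem:criterion} then gives $Y\Box_AY^\sharp\simeq A\simeq Y^\sharp\Box_AY^{\sharp\sharp}$. Thus $Y^\sharp$ has both a left and a right inverse, and $Y$ is invertible.
\end{proof}

\subsection{Second Step:\ Enlarging the Field of Scalars}

It remains to arrange that each connected component contains a hypernormal object.

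\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\cA$ be maximal, with associated algebra $A$, and put $\KK:=\Omega\cA=\End(u)$. Let $X$ be an object of $\fC$ with a summand in every connected component. By \eqref{eq:free}, the endomorphism algebra of the identity of the free bimodule $A\Box X\Box A$ is
$$E:=\End(u\Box X\Box u).$$
It is a finite product of finite field extensions of $\kk$, and the two copies of $u$ give it two $\KK$-algebra structures. Choose a finite Galois extension $\LL/\kk$ that contains $\KK$ and splits $E$. By Lemma \ref{lem:existence}, $\cA_{\LL}$ is maximal. Let $A'$, $u'$, and $E'$ be the corresponding algebra, unit, and commutative $\kk$-algebra.

The functor $\cA\to\cA_{\LL}$ gives a 1-morphism $i:A\to A'$ with $i\circ u\cong u'$. Whiskering with $i\Box X\Box i$ defines a homomorphism $E\to E'$. Together with the two actions of $\LL=\End(u')$, it yields an algebra homomorphism
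\begin{equation}\label{eq:inflation}
\LL\otimes_{\KK}E\otimes_{\KK}\LL\to E'.
\end{equation}
We claim that this map is bijective. The objects $a:=u^*\circ u$ and $a':=u'^*\circ u'$ of $\cB$ represent the functors $\Hom_{\cA}(F(-),\one)$ and $\LL\otimes_{\KK}\Hom_{\cA}(F(-),\one)$. So $i$ and the action of $\LL$ induce an isomorphism $\LL\otimes_{\KK}a\cong a'$. By adjunction,
$$E\cong\Hom(\Id_X,a\Box X\Box a),\qquad E'\cong\Hom(\Id_X,a'\Box X\Box a').$$
Under these identifications, \eqref{eq:inflation} is obtained by applying the isomorphism $\LL\otimes_{\KK}a\cong a'$ on both sides of $X$. This proves the claim.

Consequently, each field factor of $E'$ is generated by a quotient of $E$ and two copies of $\LL$. As $\LL/\kk$ is normal and splits $E$, each factor is isomorphic to $\LL$. In other words, all simple summands of the bimodule $A'\Box X\Box A'$ are hypernormal. They are invertible by Proposition \ref{prop:invertible}.

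Finally, let $Y$ be any simple $A'$-$A'$-bimodule. By \eqref{eq:free} and the choice of $X$, there is a non-zero bimodule 1-morphism $A'\Box X\Box A'\to Y$. So $Y$ is connected to one of these invertible summands.
\end{proof}

\subsection{Third Step:\ The Group Algebra}

The next lemma is known, see \cite{Tac}, \cite[Lemma 4.2.3]{D9}, and \cite[Section 4.3]{DS}. It is a quick consequence of the cohomology of profinite groups.

\begin{Lemma}\label{lem:kill}
Let $G$ be a finite group, $M$ any $G$-module, and $n\geq3$. For each class in $H^n(G;M)$, there is a surjection from a finite group onto $G$ along which this class pulls back to zero.
\end{Lemma}
\begin{proof}
Choose a surjection $\Phi\to G$ from a free profinite group. Such a group has cohomological dimension at most $1$, and hence strict cohomological dimension at most $2$ \cite[I.3.2 and I.3.4]{Ser}. This means that $H^n(\Phi;M)=0$ for all $n\geq3$ and all discrete modules $M$. On the other hand, $H^n(\Phi;M)$ is the filtered colimit of the groups $H^n(\Phi/U;M)$, where $U$ runs over the open normal subgroups contained in the kernel of $\Phi\to G$ \cite[I.2.2]{Ser}. The given class therefore vanishes on some $\Phi/U$.
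\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:existence} and Theorem \ref{thm:B}, $\fC$ is Morita equivalent to some $\fD$ that has an invertible object in each connected component. Choose one such object per component. By Corollary \ref{cor:inv}, they generate a finite subgroup $G$ of $\Inv(\fD)$.

We want to lift $G\to\Inv(\fD)$ to a monoidal 2-functor. The invertible objects and morphisms of $\fD$ form a 3-group, with homotopy groups $\Inv(\fD)$, $\KK_I^\times$, and, between them, the group $J$ of isomorphism classes of invertible objects of $\Omega\fD$. So there are two successive obstructions. Choose representatives $X_g$ with $X_e=I$, and equivalences $m_{g,h}:X_g\Box X_h\to X_{gh}$. Their failure to be associative up to isomorphism is a class in $H^3(G;J)$. If it vanishes, we can adjust the $m_{g,h}$ and choose associators. The failure of the pentagon equation is then a class in $H^4(G;\KK_I^\times)$, and if that vanishes, we can rescale the associators to satisfy the equation. Both classes are natural under pullback. Applying Lemma \ref{lem:kill} twice, we may replace $G$ by a finite group surjecting onto it, for which $g\mapsto X_g$ is a monoidal 2-functor $G\to\fD$. The objects $X_g$ still meet every component.

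The $m_{g,h}$ make
$$C:=\boxplus_{g\in G}X_g$$
into an algebra in $\fD$. Its unit $u$ is the inclusion of the summand $X_e=I$, and so is simple. We check that $C$ is separable. The components of $m^*$ are the inverses of the $m_{g,h}$. Rigidity amounts to the invertibility of the two mates of the associator,
$$(m\Box C)\circ(C\Box m^*)\Rightarrow m^*\circ m\Leftarrow(C\Box m)\circ(m^*\Box C).$$
Consider their components from $X_g\Box X_h$ to $X_s\Box X_t$. If $gh\neq st$, then all three 1-morphisms vanish. Otherwise, each component is the mate of a single invertible 2-morphism along equivalences, and is invertible. On $X_g$, the counit $m\circ m^*\Rightarrow\Id_C$ is the sum map $\bigoplus_{st=g}\Id_{X_g}\Rightarrow\Id_{X_g}$. The bimodule structure of $m\circ m^*$ permutes these summands, and introduces no scalars because the counit is a bimodule 2-morphism. Hence $|G|^{-1}$ times the diagonal is a bimodule section.

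It follows that $\Bimod_{\fD}(C)$ is a compact semisimple tensor 2-category. It is Morita equivalent to $\fD$, and so to $\fC$, by Theorem \ref{thm:morita}. We show that it is connected. Under \eqref{eq:free}, the identity of the free bimodule $C\Box C$ corresponds to $u\Box u$. This is the inclusion of a summand equivalent to $I$, so the bimodule $C\Box C$ is simple.

Let $Y$ be any simple bimodule. There is a non-zero 1-morphism $f:X_g\to Y$ in $\fD$ for some $g$. Acting on $f$ by $X_{g^{-1}}$ gives a 1-morphism
$$I\simeq X_{g^{-1}}\Box X_g\to X_{g^{-1}}\Box Y\to Y.$$
It is non-zero, since acting on it by $X_g$ recovers $f$ up to an equivalence of the source. By \eqref{eq:free}, we obtain a non-zero bimodule 1-morphism $C\Box C\to Y$. Every simple bimodule therefore lies in the connected component of $C\Box C$.
\end{proof}

\end{document}
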